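\documentclass[prd,nofootinbib,onecolumn,eqsecnum]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\bp}{b_\mathrm{p}}
\newcommand{\bc}{b_\mathrm{m}}
\newcommand{\za}{z_\mathrm{a}}
\newcommand{\gm}{g_\mathrm{m}}
\newcommand{\ga}{g_\mathrm{a}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\im}{\operatorname{Im}}
\begin{document}

\title{Error bounds and convergence of the affine perturbation series of the deflection angle in a Reissner-Nordstr\"{o}m spacetime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the affine perturbation series of the deflection angle of light to all orders in a Reissner-Nordstr\"{o}m spacetime with mass $M$ and any charge $0\leq Q<3M/(2\sqrt{2})$.
We show that the deflection angle is the Stieltjes transform of a completely monotone function.
It follows that every truncation of the series underestimates the angle of every ray scattered outside the photon sphere, and that the error obeys an explicit bound which is sharp at the photon sphere.
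The series converges for all of these rays if and only if the spacetime has a horizon.
For $Q>M$, it converges exactly up to the impact parameter of the stable circular light orbit.
We give all its coefficients as finite sums.
By adding a polynomial fixed by the weak deflection expansion to the $N$th order, we obtain an elementary formula whose relative error is less than $3\sqrt{3}\,4^{-N}/[\pi(N+1)^2]$ for every black hole charge and every scattered ray.
\end{abstract}
\maketitle

\section{Introduction}
The images of the centers of M87 and of our galaxy taken by the Event Horizon Telescope~\cite{EHT} are formed by light which has passed through a strong gravitational field.
Calculations of such images often rely on approximations to the deflection angle near a photon sphere, and it is useful to know how large their errors can be.

The deflection angle $\alpha$ diverges logarithmically as the impact parameter $b$ decreases to a critical value $\bc$.
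Darwin found this behavior in the Schwarzschild spacetime~\cite{Darwin}, and Bozza treated general static and spherically symmetric spacetimes~\cite{Bozza}, with the result
\begin{equation}\label{eq:sdl}
\alpha_\mathrm{SDL}=-\bar{a}\log\left(\frac{b}{\bc}-1\right)+\bar{b}.
\end{equation}
For the Reissner-Nordstr\"{o}m spacetime, the two constants were calculated numerically in Ref.~\cite{Eiroa} and analytically in Refs.~\cite{Bozza,Tsukamoto2017}.
Iyer and Petters~\cite{Iyer} went beyond this limit with the affine perturbation series, whose $N$th order is
\begin{equation}\label{eq:affine}
\alpha_N=\sum_{n=0}^{N}\left(\sigma_n\log\frac{\lambda_0}{\bp}+\rho_n\right)\bp^n,
\qquad \bp\equiv1-\frac{\bc}{b},
\end{equation}
where $\lambda_0$ is fixed by the choice $\rho_0=-\pi$.
They obtained $\alpha_3$ for the Schwarzschild black hole.
Tsukamoto~\cite{Tsukamoto2022} obtained $\alpha_3$ for the extreme Reissner-Nordstr\"{o}m black hole and $\alpha_0$ for a general charge.
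He observed numerically that $\alpha_0$ is closer to $\alpha$ than $\alpha_\mathrm{SDL}$ is, and he applied $\alpha_0$ to gravitational lensing in Ref.~\cite{Tsukamoto2022b}.

Several methods generate higher orders.
Jia and Huang constructed a series of the form (\ref{eq:affine}) in general static and spherically symmetric spacetimes~\cite{Jia}.
Sasaki and Suzuki found all orders for $Q=0$ and $Q=M$ from inhomogeneous Picard-Fuchs equations~\cite{SasakiSuzuki}.
Sasaki extended that method to $0\leq Q\leq M$~\cite{Sasaki}.
He located the singular points of the equation and obtained closed forms for the weak deflection coefficients and for the logarithmic coefficients of an expansion in $\bc^{-2}-b^{-2}$.
The nonlogarithmic coefficients were given by recurrence relations.
Marginally unstable photon spheres and dilatonic black holes have been treated in Refs.~\cite{Marginal,Dilaton}.

Approximations for the whole range $b>\bc$ have also been proposed.
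Barlow \textit{et al.} matched the weak and strong deflection limits of equatorial rays in the Kerr spacetime~\cite{Barlow}, and Page constructed two-point Pad\'{e} approximants in the Schwarzschild spacetime~\cite{Page}.
The error estimate closest to ours is due to Pantig and \"{O}vg\"{u}n~\cite{Pantig}.
For $Q=0$, they expanded $\alpha$ in elementary moments which depend on the closest distance.
They proved that the sum of $N$ moments is a lower bound whose largest absolute error is of order $N^{-3/2}(2/3)^N$.

In this paper, we determine the sign and the size of the error of the affine perturbation series itself, for all $N$, all $b>\bc$, and all $0\leq Q<3M/(2\sqrt{2})$.
We prove the following statements.
\begin{enumerate}
\item[(i)] The inequality $\alpha_N<\alpha$ always holds, and $\alpha-\alpha_N$ obeys the bound (\ref{eq:bound}). In particular, $\alpha_\mathrm{SDL}<\alpha_0<\alpha$.
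\item[(ii)] For $Q\leq M$, $\alpha_N$ converges to $\alpha$ uniformly on $b>\bc$. For $Q>M$, it converges for $b\leq b_\mathrm{a}$ and tends to $-\infty$ for $b>b_\mathrm{a}$, where $b_\mathrm{a}$ is the impact parameter of the stable circular light orbit.
\item[(iii)] Adding an explicit polynomial in $\bp$ to $\alpha_N$ makes the absolute and relative errors decrease geometrically with $N$, uniformly in $b$. For black holes, the bound (\ref{eq:main}) is also uniform in $Q$.
\end{enumerate}
They follow from a dispersion relation for $\alpha$ and a positivity property of its density, which we derive in Sec.~II together with finite formulas for all $\sigma_n$ and $\rho_n$.
The errors are discussed in Sec.~III.
We set $G=c=1$.

\section{Deflection angle in a Reissner-Nordstr\"{o}m spacetime}
We consider the metric
\begin{equation}
\dd s^2=-A(r)\dd t^2+\frac{\dd r^2}{A(r)}+r^2(\dd\theta^2+\sin^2\theta\,\dd\phi^2),
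\qquad A(r)=1-\frac{2M}{r}+\frac{Q^2}{r^2},
\end{equation}
with $0\leq Q<3M/(2\sqrt{2})$.
The function $A/r^2$ has a local maximum at the photon sphere $r_\mathrm{m}$ and, for $Q>0$, a local minimum at $r_\mathrm{a}$, where
\begin{equation}
r_\mathrm{m}=\frac{3M+\sqrt{9M^2-8Q^2}}{2},\qquad
r_\mathrm{a}=\frac{3M-\sqrt{9M^2-8Q^2}}{2}.
\end{equation}
At both radii we have $A=(r-M)/(2r)$, and hence $\bc^2=r_\mathrm{m}^2/A(r_\mathrm{m})=2r_\mathrm{m}^3/(r_\mathrm{m}-M)$.
We use the variables
\begin{equation}
u\equiv\frac{\bc}{r},\qquad x\equiv\frac{\bc}{b}=1-\bp,\qquad z\equiv x^2.
\end{equation}
The standard integral for the deflection angle of a ray with $b>\bc$ reads
\begin{equation}\label{eq:alpha}
\alpha+\pi=2\int_0^{u_0}\frac{\dd u}{\sqrt{z-V(u)}},
\qquad V(u)\equiv u^2-\frac{2M}{\bc}u^3+\frac{Q^2}{\bc^2}u^4,
\end{equation}
where $u_0$ is the smallest positive root of $V(u)=z$.
The critical points of $V$ are $0$, $u_\mathrm{m}\equiv\bc/r_\mathrm{m}$, and $\bc/r_\mathrm{a}$.
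They are nondegenerate, and the critical values are $0$, $1$, and
\begin{equation}\label{eq:za}
\za=\frac{r_\mathrm{m}^3(r_\mathrm{a}-M)}{r_\mathrm{a}^3(r_\mathrm{m}-M)}<1,
\end{equation}
respectively.
Note that $\za$ has the sign of $Q-M$.
We put $z_+\equiv\max(0,\za)$.

For $z_+<z<1$, the equation $V(u)=z$ has real roots $u_{-1}<0<u_0<u_1<u_2$.
For $Q=0$, we set $u_2=\infty$ and $\za=-\infty$, and we omit every term which refers to $r_\mathrm{a}$.
Since the critical values are real, the roots $u_j(z)$ extend analytically to $\im z>0$ and continuously to the real axis.
Their values at real $z$ are understood as limits from above.
The graph of $V$ shows that they are real with the following exceptions:
\begin{equation}\label{eq:conj}
u_1=\overline{u_0}\quad(z>1),\qquad
u_{-1}=\overline{u_0}\quad(z<0),\qquad
u_2=\overline{u_1}\quad(z<\za).
\end{equation}
Each pair meets at the end point of its interval, and there are no other multiple roots.

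\subsection{Dispersion relations}
We define
\begin{equation}
\gm\equiv\sqrt{1-z}\,(u_0'-u_1'),\qquad
g_0\equiv\sqrt{z}\,(u_0'-u_{-1}'),\qquad
\ga\equiv\sqrt{z-\za}\,(u_2'-u_1'),
\end{equation}
where a prime denotes the derivative with respect to the argument.
The square roots are positive on $(z_+,1)$ and are continued through $\im z>0$.
Two roots which meet at $z=c$ have the form $\varphi(\pm\sqrt{z-c})$ with $\varphi$ analytic, so their difference is $\sqrt{z-c}$ times an analytic function.
Thus $\gm$ is real and analytic on $(z_+,\infty)$, and $g_0$ and $\ga$ are real and analytic on $(-\infty,1)$.
They extend to $\im z<0$ by reflection.
From $u_j'=1/V'(u_j)$, they are $O(|z|^{-1/6})$ at infinity and have at most inverse square root singularities at the critical values.
Equation~(\ref{eq:conj}) gives
\begin{equation}\label{eq:imu}
\im u_0'=\frac{\gm}{2\sqrt{z-1}}\quad(z>1),\qquad
\im u_0'=-\frac{g_0}{2\sqrt{-z}}\quad(z<0),\qquad
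\im u_1'=\frac{\ga}{2\sqrt{\za-z}}\quad(z<\za).
\end{equation}

We introduce the mean
\begin{equation}
\langle g\rangle_c(z)\equiv\frac{1}{\pi}\int_0^1\frac{g(c+t(z-c))}{\sqrt{t(1-t)}}\dd t
=\frac{1}{\pi}\int_{\min(c,z)}^{\max(c,z)}\frac{g(\xi)\,\dd\xi}{\sqrt{|\xi-c|\,|\xi-z|}}
\end{equation}
and the two functions
\begin{equation}
S\equiv\langle\gm\rangle_1\quad(z>z_+),\qquad
\Omega\equiv\langle g_0\rangle_0\quad(z<1).
\end{equation}
They are real, analytic, and $O(|z|^{-1/6})$, and $\Omega(0)=g_0(0)=1$.

We first recall the classical relations among the periods of a quartic.
Let $z_+<z<1$.
By taking $V$ as the integration variable on each monotone branch, we see that $\pi\Omega$, $\pi S$, and $\pi\langle\ga\rangle_{\za}$ are the integrals of $|V(u)-z|^{-1/2}$ over $(u_{-1},u_0)$, $(u_0,u_1)$, and $(u_1,u_2)$, respectively.
The function $[V(u)-z]^{-1/2}$ is analytic in $\im u>0$ and is $O(|u|^{-3/2})$, so its integral along the real axis vanishes.
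Its phases on the successive intervals cut out by the roots are $1,i,-1,-i,1$.
The imaginary and real parts of the integral therefore give
\begin{equation}\label{eq:periods}
\langle\ga\rangle_{\za}=\Omega,\qquad
\pi S(z)=\left(\int_{-\infty}^{u_{-1}}+\int_{u_2}^{\infty}\right)\frac{\dd u}{\sqrt{V(u)-z}}>0.
\end{equation}
By analyticity, the first relation holds for all $z<1$.
The second holds for all $z>z_+$, because $u_{-1}$ and $u_2$ remain the simple outermost real roots there and the integrals are analytic in $z$.

Next, let $f$ be analytic off a cut $[y_0,\infty)$ with $y_0>0$ and real on $(-\infty,y_0)$.
Suppose that it decays as a negative power at infinity and is continuous up to each side of the cut, apart from finitely many inverse square root singularities.
For $\zeta<y_0$ and $0<t\leq1$, Cauchy's formula gives $f(t\zeta)=\pi^{-1}\int_{y_0}^\infty\im f(y+i0)\,\dd y/(y-t\zeta)$.
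We replace $y$ by $ty$ and integrate over $t$ with an integrable weight $\mu$ to obtain
\begin{equation}\label{eq:cauchy}
\int_0^1\mu(t)f(t\zeta)\dd t=\frac{1}{\pi}\int_{y_0}^\infty\frac{\dd y}{y-\zeta}\int_0^1\mu(t)\im f(ty+i0)\,\dd t.
\end{equation}
The integrations may be interchanged since $\int_{y_0}^\infty|\im f(y+i0)|\,\dd y/(y-t\zeta)$ is bounded in $t$.

To apply Eq.~(\ref{eq:cauchy}) to the deflection angle, we substitute $u=H(y)\equiv u_0(y^2)$ into Eq.~(\ref{eq:alpha}):
\begin{equation}\label{eq:Phi}
\alpha+\pi=\Phi(x)\equiv2\int_0^1\frac{H'(tx)}{\sqrt{1-t^2}}\dd t.
\end{equation}
A substitution of this kind also underlies the method of Ref.~\cite{Jia}.
We extend $H$ by $H(y)=u_0(y^2)$ in the first quadrant and by $H(y)=\overline{u_{-1}(\bar{y}^2)}$ in the second.
By Eq.~(\ref{eq:conj}), the two definitions agree on the imaginary axis and $H$ is real on $(-\infty,1)$.
Morera's theorem and reflection show that $H$ is analytic off $[1,\infty)$.
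Moreover, $H'=O(|y|^{-1/3})$ at infinity, and Eq.~(\ref{eq:imu}) gives $\im H'(y+i0)=y\gm(y^2)/\sqrt{y^2-1}$ for $y>1$.
With $f=H'$ and $\mu=2/\sqrt{1-t^2}$, the substitution $\xi=t^2y^2$ turns the inner integral of Eq.~(\ref{eq:cauchy}) into $\pi S(y^2)$.
Hence
\begin{equation}\label{eq:disp}
\Phi(x)=\int_1^\infty\frac{S(y^2)}{y-x}\dd y\qquad(x<1).
\end{equation}
Subtracting $\Phi(0)=\pi$ and putting $y=\bc/\beta$, we obtain
\begin{equation}\label{eq:dispb}
\alpha(b)=\int_0^{\bc}\frac{S(\bc^2/\beta^2)}{b-\beta}\dd\beta.
\end{equation}
The deflection angle is thus generated by a positive density on the subcritical impact parameters.

We need two more relations.
From $H'(y)+H'(-y)=2g_0(y^2)$ for $0<y<1$, we get $\Phi(x)+\Phi(-x)=2\pi\Omega(x^2)$.
Equation~(\ref{eq:disp}) and analyticity then give
\begin{equation}\label{eq:dispO}
\Omega(z)=\frac{1}{2\pi}\int_1^\infty\frac{S(\xi)}{\xi-z}\dd\xi>0\qquad(z<1).
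\end{equation}
Finally, we take $f(\zeta)=\gm(1-\zeta)$, $y_0=1-z_+$, and $\mu=1/[\pi\sqrt{t(1-t)}]$ in Eq.~(\ref{eq:cauchy}).
By Eq.~(\ref{eq:imu}), for $z<1$,
\begin{equation}
\im\gm(z-i0)=\frac{\sqrt{1-z}}{2}\left[\frac{g_0(z)\Theta(-z)}{\sqrt{-z}}+\frac{\ga(z)\Theta(\za-z)}{\sqrt{\za-z}}\right],
\end{equation}
where $\Theta$ is the step function.
At $y=1-\xi$, the inner integral is therefore $[\langle g_0\rangle_0(\xi)\Theta(-\xi)+\langle\ga\rangle_{\za}(\xi)\Theta(\za-\xi)]/2$.
With Eq.~(\ref{eq:periods}), we find
\begin{equation}\label{eq:dispS}
S(z)=\frac{1}{2\pi}\left(\int_{-\infty}^{0}+\int_{-\infty}^{\za}\right)\frac{\Omega(\xi)}{z-\xi}\dd\xi\qquad(z>z_+).
\end{equation}

\subsection{Complete monotonicity of the density}
The affine variable is linear in $x$, so we need the signs of the derivatives of $S(x^2)$ with respect to $x$.
They cannot be read off from Eq.~(\ref{eq:dispS}), because the higher derivatives of $1/(x^2-\xi)$ change sign when $\xi<0$.
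We show that nevertheless
\begin{equation}\label{eq:laplace}
S(x^2)=\int_0^\infty e^{-kx}m(k)\dd k\qquad(x>\sqrt{z_+}),\qquad\text{with}\quad m(k)>0.
\end{equation}

Let $h(a)\equiv\Omega(-a^2)$ for $a\geq0$.
By Eq.~(\ref{eq:dispO}), $h$ is positive and decreasing, and we know that $h(0)=1$ and $h=O(a^{-1/3})$.
For $k>0$ and $0\leq c\leq\infty$, we define
\begin{equation}
J_k(c)\equiv\int_0^c h(a)\sin(ka)\,\dd a.
\end{equation}
The contributions of successive half periods alternate in sign and decrease to zero, so that
\begin{equation}\label{eq:J}
0\leq J_k(c)\leq J_k(\pi/k)<\frac{2}{k}.
\end{equation}
We also have $J_k(\pi/k)\leq\int_0^{\pi/k}h\,\dd a\leq\mathrm{const}\times k^{-2/3}$.

In Eq.~(\ref{eq:dispS}), we put $\xi=\mp a^2$ for negative and positive $\xi$, respectively.
The kernels $a/(x^2+a^2)$ and $a/(x^2-a^2)$ are the Laplace transforms of $\sin(ka)$ and $\sinh(ka)$.
We interchange the integrations for a finite range of $a$ and remove the cutoff by dominated convergence, using the bound $k^{-2/3}$.
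This gives the representation in Eq.~(\ref{eq:laplace}) with
\begin{equation}\label{eq:m}
\pi m(k)=
\begin{cases}
2J_k(\infty)-J_k(\sqrt{-\za}) & (Q\leq M),\\[4pt]
2J_k(\infty)+\displaystyle\int_0^{\sqrt{\za}}\Omega(a^2)\sinh(ka)\,\dd a & (Q>M).
\end{cases}
\end{equation}

In view of Eq.~(\ref{eq:J}), $m$ is positive in both cases if $2J_k(\infty)>J_k(\pi/k)$.
By Eq.~(\ref{eq:dispO}),
\begin{align}\label{eq:twoJ}
2J_k(\infty)-J_k(\pi/k)
&=\frac{1}{k}\int_0^\infty\left[h\left(\frac{t}{k}\right)-h\left(\frac{t+\pi}{k}\right)\right]\sin t\,\dd t\nonumber\\
&=\frac{k}{2\pi}\int_1^\infty S(\xi)\left[I_p(0)-I_p(\pi)\right]\dd\xi,
\end{align}
where $p\equiv k\sqrt{\xi}$ and
\begin{equation}
I_p(c)\equiv\int_0^\infty\frac{\sin t\,\dd t}{(t+c)^2+p^2}.
\end{equation}
The interchange is allowed because, without the factor $\sin t$, the integrand is positive and the integral is finite.
For $c>0$, an integration by parts gives
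\begin{equation}
-I_p'(c)=\operatorname{Re}\int_0^\infty\frac{e^{it}\,\dd t}{(t+c)^2+p^2}
=\int_0^\infty\frac{2cv\,e^{-v}\,\dd v}{|(c+iv)^2+p^2|^2}>0.
\end{equation}
Here we have rotated the contour to $t=iv$, which crosses neither of the poles $t=-c\pm ip$.
Thus $I_p(0)>I_p(\pi)$, the expression (\ref{eq:twoJ}) is positive, and Eq.~(\ref{eq:laplace}) is proved.

We define $\sigma(\bp)\equiv S((1-\bp)^2)$ and denote its Taylor coefficients at $\bp=0$ by $\sigma_n$.
We will see in the next subsection that they are the coefficients in Eq.~(\ref{eq:affine}).
Equation~(\ref{eq:laplace}) gives
\begin{equation}\label{eq:sigman}
\sigma_n=\frac{1}{n!}\int_0^\infty k^ne^{-k}m(k)\dd k>0.
\end{equation}
For $Q\leq M$, Eqs.~(\ref{eq:J}) and (\ref{eq:m}) give $m(k)<4/(\pi k)$, and hence
\begin{equation}\label{eq:sigmaBH}
\sigma_n<\frac{4}{\pi n}\qquad(n\geq1,\ Q\leq M).
\end{equation}
For $Q>M$, they give, as $n\to\infty$,
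\begin{equation}\label{eq:sigmaNS}
\sigma_n=\frac{1}{2\pi}\int_0^{\sqrt{\za}}\frac{\Omega(a^2)\,\dd a}{(1-a)^{n+1}}+O\left(\frac{1}{n}\right)
\sim\frac{\Omega(\za)}{2\pi nR^n},\qquad R\equiv1-\sqrt{\za},
\end{equation}
since the integral is dominated by its upper end point.

\subsection{Affine perturbation series and its remainder}
With $y=1+v$, Eq.~(\ref{eq:disp}) becomes a Stieltjes transform in the affine variable,
\begin{equation}\label{eq:stieltjes}
\alpha+\pi=\int_0^\infty\frac{\sigma(-v)}{v+\bp}\dd v.
\end{equation}
We expand it by subtracting Taylor polynomials of the density, which is the usual way of obtaining error terms for such transforms~\cite{McClure}.
Let $D_{-1}(v)\equiv\sigma(-v)$ and, for $N\geq0$,
\begin{equation}\label{eq:D}
D_N(v)\equiv\frac{\sigma(-v)-\sum_{n=0}^N\sigma_n(-v)^n}{(-v)^{N+1}}
=\frac{1}{N!}\int_0^1(1-t)^N\sigma^{(N+1)}(-tv)\dd t.
\end{equation}
By Eq.~(\ref{eq:laplace}), all the derivatives of $\sigma$ are positive on the negative axis, so every $D_N$ is positive.
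The identity $D_{N-1}=\sigma_N-vD_N$, used at orders $N$ and $N+1$, then yields
\begin{equation}\label{eq:Dbound}
0<D_N(v)<\min\left(\sigma_{N+1},\frac{\sigma_N}{v}\right)\qquad(v>0,\ N\geq0).
\end{equation}

We define
\begin{equation}
T_N(\bp)\equiv\int_0^\infty\frac{D_N(v)}{v+\bp}\dd v,\qquad
\tau_N\equiv\int_0^\infty\left[D_{N-1}(v)-\frac{\sigma_N}{1+v}\right]\frac{\dd v}{v}.
\end{equation}
These integrals converge, because $D_{N-1}=\sigma_N+O(v)$ at the origin and every $D_N$ is $O(v^{-1/3})$ at infinity.
The same identity gives
\begin{equation}
T_{N-1}-\bp T_N=\int_0^\infty\left[D_{N-1}(v)-\frac{\sigma_N\bp}{v+\bp}\right]\frac{\dd v}{v}
=\tau_N+\sigma_N\log\frac{1}{\bp}.
\end{equation}
Iterating from $T_{-1}=\alpha+\pi$, we obtain
\begin{equation}\label{eq:expansion}
\alpha+\pi=\sum_{n=0}^N\left(\sigma_n\log\frac{1}{\bp}+\tau_n\right)\bp^n+\bp^{N+1}T_N(\bp).
\end{equation}
By Eq.~(\ref{eq:Dbound}), $T_N=O(\log\bp)$ as $\bp\to0$.
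Since the coefficients of an asymptotic expansion are unique, the sum in Eq.~(\ref{eq:expansion}) is $\alpha_N+\pi$.
The error of the affine perturbation series is therefore given exactly, for every $b>\bc$, by
\begin{equation}\label{eq:remainder}
\alpha-\alpha_N=\bp^{N+1}\int_0^\infty\frac{D_N(v)}{v+\bp}\dd v.
\end{equation}

\subsection{Coefficients for an arbitrary charge}
The coefficients are compactly expressed in terms of
\begin{equation}
\kappa\equiv6-u_\mathrm{m}^2=\frac{4r_\mathrm{m}-6M}{r_\mathrm{m}-M}\in(0,3],\qquad
\gamma\equiv2-\kappa,\qquad \Delta\equiv4-\kappa,\qquad c_n\equiv\frac{(1/2)_n}{n!},
\end{equation}
where $(a)_n$ is the rising factorial.
We put $u=u_\mathrm{m}(1-t)$ and $t=\kappa/(w-\gamma)$.
The polynomial $1-V$ has a double zero at $t=0$, and $V=u^2+O(u^3)$ at $t=1$.
These conditions fix it as
\begin{equation}
1-V=\kappa t^2+2\gamma t^3+(\kappa-3)t^4=\frac{\kappa^3(w^2-\Delta)}{(w-\gamma)^4}.
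\end{equation}
Let $\delta\equiv1-z=\bp(2-\bp)$.
For $s>0$, we insert Eq.~(\ref{eq:alpha}) and integrate over $\delta$ first to get the Mellin transform
\begin{equation}\label{eq:mellin}
\int_0^1\delta^{s-1}(\alpha+\pi)\dd\delta
=\frac{2u_\mathrm{m}}{\sqrt{\kappa}}\,\kappa^{3s}B\left(s,\tfrac12\right)Z(s),\qquad
Z(s)\equiv\int_2^\infty\frac{(w^2-\Delta)^{s-1/2}}{(w-\gamma)^{4s}}\dd w,
\end{equation}
where $B$ is the beta function.
Equation~(\ref{eq:expansion}) can be reexpanded as
\begin{equation}\label{eq:delta}
\alpha+\pi\sim\sum_{n\geq0}\left(\hat{\sigma}_n\log\frac{2\lambda_0}{\delta}+\hat{\rho}_n\right)\delta^n,\qquad\hat{\rho}_0=0.
\end{equation}
Hence the left-hand side of Eq.~(\ref{eq:mellin}) continues meromorphically, and its principal part at $s=-n+\eta$ is $\hat{\sigma}_n/\eta^2+[\hat{\sigma}_n\log(2\lambda_0)+\hat{\rho}_n]/\eta$.

On the right-hand side, we have
\begin{equation}\label{eq:poles}
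B\left(-n+\eta,\tfrac12\right)=c_n\Bigg[\frac{1}{\eta}+\log4-\sum_{j=n+1}^{2n}\frac{2}{j}\Bigg]+O(\eta),\qquad
Z(-n+\eta)=\frac{P_n(n-\eta)}{2\eta}+Z_n+O(\eta).
\end{equation}
The second formula follows by splitting the integral at a large value $w=\Lambda$ and integrating the expansion in $1/w$ term by term above $\Lambda$.
The polynomial
\begin{equation}
P_n(\nu)\equiv\sum_{l=0}^n\binom{4\nu}{2n-2l}\frac{(\nu+1/2)_l}{l!}\gamma^{2n-2l}\Delta^l
\end{equation}
is the coefficient of $w^{2\nu-2n-1}$ in that expansion at $s=-\nu$.
The number $Z_n$ is the finite part of $\int_2^\infty(w-\gamma)^{4n}X^{-n-1/2}\dd w$ with $X\equiv w^2-\Delta$, that is, the constant term in the large-$\Lambda$ expansion of the integral up to $\Lambda$.

To evaluate $Z_n$, we expand $(w-\gamma)^{4n}$ in the functions $X^l$ and $wX^l$.
For any integer $k$, the finite part of $\int_2^\infty wX^{k-1/2}\dd w$ is $-\kappa^{k+1/2}/(2k+1)$.
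Let $Y_k$ be the finite part of $\int_2^\infty X^{k-1/2}\dd w$.
We have $Y_0=\log[2/(2+\sqrt{\kappa})]$, and integration of $(wX^{k-1/2})'$ gives
\begin{equation}
2kY_k+(2k-1)\Delta Y_{k-1}=c_k(-\Delta)^k-2\kappa^{k-1/2}\qquad(k\geq1).
\end{equation}
For negative indices we substitute $y=w/\sqrt{X}$.
We find $Y_k=c_k(-\Delta)^kY_0+G_k$ for $k\geq0$ and $Y_{-k}=G_{-k}$ for $k\geq1$, where $G_0\equiv0$ and
\begin{equation}
G_k\equiv c_k(-\Delta)^k\sum_{j=1}^k\frac{1}{2j}\left[1-\frac{2\kappa^{j-1/2}}{c_j(-\Delta)^j}\right],\qquad
G_{-k}\equiv\frac{1}{\Delta^k}\int_1^{2/\sqrt{\kappa}}(y^2-1)^{k-1}\dd y.
\end{equation}
The term $Y_0$ always accompanies $\log\Lambda$, so its total coefficient is $P_n(n)$.
Thus $Z_n=P_n(n)Y_0+F_n$ with
\begin{equation}
F_n\equiv\sum_{j=0}^{2n}\sum_{l=0}^{j}\binom{j}{l}\Delta^{j-l}
\left[\binom{4n}{2j}\gamma^{4n-2j}G_{l-n}+\binom{4n}{2j+1}\frac{\gamma^{4n-2j-1}\kappa^{l-n+1/2}}{2l-2n+1}\right],
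\end{equation}
where the second term is absent for $j=2n$ and $\gamma^0=1$.

Comparing the principal parts in Eq.~(\ref{eq:mellin}), we obtain
\begin{equation}\label{eq:zeroth}
\sigma_0=\sqrt{\frac{6-\kappa}{\kappa}},\qquad\lambda_0=\frac{8\kappa^3}{(2+\sqrt{\kappa})^2}
\end{equation}
from $n=0$, and in general
\begin{equation}\label{eq:hat}
\hat{\sigma}_n=\frac{\sigma_0c_n}{\kappa^{3n}}P_n(n),\qquad
\hat{\rho}_n=\frac{\sigma_0c_n}{\kappa^{3n}}\Bigg[2F_n-P_n'(n)-P_n(n)\sum_{j=n+1}^{2n}\frac{2}{j}\Bigg].
\end{equation}
Substitution of $\delta=\bp(2-\bp)$ into Eq.~(\ref{eq:delta}) gives, for $n\geq1$,
\begin{equation}\label{eq:coeff}
\sigma_n=\sum_{n/2\leq j\leq n}e_{nj}\hat{\sigma}_j,\qquad
\rho_n=\sum_{n/2\leq j\leq n}e_{nj}\hat{\rho}_j+\sum_{j=1}^n\frac{\sigma_{n-j}}{j2^j},\qquad
e_{nj}\equiv(-1)^{n-j}2^{2j-n}\binom{j}{n-j}.
\end{equation}
In particular,
\begin{align}
\sigma_1&=\frac{3\sigma_0}{2\kappa^3}(2+\gamma+4\gamma^2),\\
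\rho_1&=\frac{\sigma_0}{2}+\frac{\sigma_0}{\kappa^3}\left[\sqrt{\kappa}\,(2+4\gamma+6\gamma^2-\gamma^3)-10-5\gamma-32\gamma^2-\frac{\gamma^4}{2+\sqrt{\kappa}}\right].
\end{align}
Equation~(\ref{eq:zeroth}) is the known $0$th order~\cite{Tsukamoto2017,Tsukamoto2022}, and a hypergeometric form of $\hat{\sigma}_n$ is given in Ref.~\cite{Sasaki}.
The formula for $\hat{\rho}_n$ makes explicit the coefficients which are determined recursively there.

\subsection{Extreme charged and Schwarzschild black holes}
As a check, we specialize Eq.~(\ref{eq:coeff}).
For $Q=M$, we have $(\kappa,\gamma,\Delta)=(2,0,2)$, $\sigma_0=\sqrt{2}$, $\lambda_0=32(3-2\sqrt{2})$, and
\begin{equation}
\sigma_1=\frac{3\sqrt{2}}{8},\qquad\rho_1=\frac{2-3\sqrt{2}}{4},\qquad
\sigma_2=\frac{57\sqrt{2}}{256},\qquad\rho_2=\frac{108-149\sqrt{2}}{256},
\end{equation}
in agreement with Ref.~\cite{Tsukamoto2022}.
For $Q=0$, we have $(\kappa,\gamma,\Delta)=(3,-1,1)$, $\sigma_0=1$, $\lambda_0=216(7-4\sqrt{3})$, and
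\begin{equation}
\sigma_1=\frac{5}{18},\qquad\rho_1=\frac{-17+4\sqrt{3}}{18},\qquad
\sigma_2=\frac{205}{1296},\qquad\rho_2=\frac{-879+236\sqrt{3}}{1296},
\end{equation}
in agreement with Ref.~\cite{Iyer}.

\section{Discussion}
\subsection{Sign and size of the error}
We insert Eq.~(\ref{eq:Dbound}) into Eq.~(\ref{eq:remainder}) and split the integral at $v=\sigma_N/\sigma_{N+1}$.
For every $N\geq0$, $b>\bc$, and $0\leq Q<3M/(2\sqrt{2})$, this gives
\begin{equation}\label{eq:bound}
0<\alpha-\alpha_N<
\sigma_{N+1}\bp^{N+1}\log\left(1+\frac{\sigma_N}{\sigma_{N+1}\bp}\right)
+\sigma_N\bp^N\log\left(1+\frac{\sigma_{N+1}\bp}{\sigma_N}\right).
\end{equation}
As $b\to\bc$, the error and its upper bound are both asymptotic to $\sigma_{N+1}\bp^{N+1}\log(1/\bp)$, so their ratio tends to one.

The lower bound explains why all the percent errors tabulated in Ref.~\cite{Tsukamoto2022} are positive.
As noted there, $\alpha_0-\alpha_\mathrm{SDL}=\sigma_0\log(b/\bc)$.
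Therefore
\begin{equation}\label{eq:order}
\alpha_\mathrm{SDL}<\alpha_0<\alpha,
\end{equation}
which proves that $\alpha_0$ is more accurate than $\alpha_\mathrm{SDL}$ for every $b>\bc$ and every charge in our range.
This completes the proof of statement (i).
The second inequality can also be read as a bound on the ray which has a given deflection angle:
\begin{equation}\label{eq:image}
\bp>\lambda_0\,e^{-(\alpha+\pi)/\sigma_0}.
\end{equation}

\subsection{Domain of convergence}
For positive $a$ and $c$, concavity of the logarithm gives $a\log(1+c/a)+c\log(1+a/c)\leq(a+c)\log2$.
Equation~(\ref{eq:bound}) thus implies
\begin{equation}\label{eq:simple}
\alpha-\alpha_N<(\sigma_N+\sigma_{N+1}\bp)\,\bp^N\log2.
\end{equation}
For a black hole, we use Eq.~(\ref{eq:sigmaBH}) and obtain
\begin{equation}\label{eq:BH}
0<\alpha-\alpha_N<\frac{8\log2}{\pi}\frac{\bp^N}{N}\qquad(N\geq1,\ Q\leq M).
\end{equation}
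The series converges uniformly from the photon sphere to $b=\infty$, and uniformly in $0\leq Q\leq M$.

For $Q>M$, the radius $r_\mathrm{a}$ is that of a stable circular light orbit.
Its impact parameter is $b_\mathrm{a}=\bc/\sqrt{\za}$, and $b\leq b_\mathrm{a}$ is equivalent to $\bp\leq R$.
On this range, Eqs.~(\ref{eq:sigmaNS}) and (\ref{eq:simple}) show that the error is $O(1/N)$ uniformly.
For the opposite estimate, we use $D_N=\sigma_{N+1}-vD_{N+1}>\sigma_{N+1}-v\sigma_{N+2}$.
Keeping only $v<\sigma_{N+1}/(2\sigma_{N+2})$ in Eq.~(\ref{eq:remainder}), we get
\begin{equation}
\alpha-\alpha_N>\frac{1}{2}\sigma_{N+1}\bp^{N+1}\log\left(1+\frac{\sigma_{N+1}}{2\sigma_{N+2}\bp}\right).
\end{equation}
By Eq.~(\ref{eq:sigmaNS}), the logarithm has a positive limit, while $\sigma_{N+1}\bp^{N+1}\to\infty$ if $\bp>R$.
We conclude that
\begin{equation}\label{eq:NS}
\lim_{N\to\infty}\alpha_N=
\begin{cases}
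\alpha & (\bc<b\leq b_\mathrm{a}),\\
-\infty & (b>b_\mathrm{a}),
\end{cases}
\qquad\text{for}\quad M<Q<\frac{3M}{2\sqrt{2}},
\end{equation}
which completes the proof of statement (ii).

The rays in question never enter the photon sphere, and $\alpha$ is analytic at $b=b_\mathrm{a}$ by Eq.~(\ref{eq:dispb}).
The stable orbit limits the series because it produces a singularity of the density $S$.
The divergence can affect rays which matter for lensing.
For example, $Q^2=35M^2/32$ gives $\za=343/375$ and $\kappa=4/3$, so that $R<0.05$.
Equation~(\ref{eq:image}) gives $\bp>0.06$ for the retrolensing ray with $\alpha=\pi$, and the series diverges for this ray.

\subsection{Matching to the weak deflection expansion}
Even for a black hole, $\alpha_N$ has an unbounded relative error, because $\alpha\to0$ and $\alpha-\alpha_N\to T_N(1)>0$ as $b\to\infty$.
We remove this defect by using data from both ends of the range, an idea employed in Refs.~\cite{Barlow,Page}.
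The exact remainder allows us to do so at all orders with a proven error bound.

Since $v+\bp=1+v-x$, we have the convergent expansion
\begin{equation}\label{eq:t}
\frac{\alpha-\alpha_N}{(1-x)^{N+1}}=\sum_{k=0}^\infty t_{N,k}\,x^k,\qquad
t_{N,k}=\int_0^\infty\frac{D_N(v)\,\dd v}{(1+v)^{k+1}}\qquad(0\leq x<1).
\end{equation}
For $K\geq0$, we define
\begin{equation}\label{eq:NK}
\alpha_{N,K}\equiv\alpha_N+\bp^{N+1}\sum_{k=0}^Kt_{N,k}\,x^k.
\end{equation}
No integration is needed to find $t_{N,k}$.
They are the Taylor coefficients of the left-hand side of Eq.~(\ref{eq:t}), and so they follow from $\alpha_N$ and the first $k$ terms of the known weak deflection series~\cite{Sasaki}.
Lagrange inversion of $y=u\sqrt{A}$ in Eq.~(\ref{eq:Phi}) gives that series in the form
\begin{equation}\label{eq:weak}
\alpha=\sum_{j=1}^\infty a_jx^j,\qquad
a_j=B\left(\frac{j+1}{2},\frac12\right)[u^j]\left(1-\frac{2M}{\bc}u+\frac{Q^2}{\bc^2}u^2\right)^{-(j+1)/2},
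\end{equation}
where $[u^j]$ denotes the coefficient of $u^j$.
For instance, $a_1=4M/\bc$ and $t_{0,k}=\pi-\sigma_0\log\lambda_0+\sum_{j=1}^k(a_j-\sigma_0/j)$.

Equation~(\ref{eq:Dbound}) gives $0<t_{N,k}<\sigma_{N+1}/k$ for $k\geq1$.
Bounding the omitted terms of Eq.~(\ref{eq:t}) by a geometric series, we obtain, for every charge in our range,
\begin{equation}\label{eq:NKbound}
0<\alpha-\alpha_{N,K}<\frac{\sigma_{N+1}}{K+1}\,\bp^N\,(1-\bp)^{K+1}.
\end{equation}
To estimate the relative error, we note that all the $a_j$ are positive by Eq.~(\ref{eq:disp}).
We also have $\bc\leq3\sqrt{3}M$, since $2r_\mathrm{m}^3/(r_\mathrm{m}-M)$ increases on $3M/2<r_\mathrm{m}\leq3M$.
Hence
\begin{equation}\label{eq:lower}
\alpha>a_1x\geq\frac{4(1-\bp)}{3\sqrt{3}}.
\end{equation}

For a black hole, we choose $K=N$ and use Eq.~(\ref{eq:sigmaBH}) together with $\bp(1-\bp)\leq1/4$.
For all $N\geq0$, $b>\bc$, and $0\leq Q\leq M$, we find
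\begin{equation}\label{eq:main}
0<\alpha-\alpha_{N,N}<\frac{4}{\pi}\frac{4^{-N}}{(N+1)^2}\frac{\bc}{b},\qquad
0<\frac{\alpha-\alpha_{N,N}}{\alpha}<\frac{3\sqrt{3}}{\pi}\frac{4^{-N}}{(N+1)^2}.
\end{equation}
Thus the third-order formulas of Refs.~\cite{Iyer,Tsukamoto2022}, supplemented by four polynomial terms, have an error below $0.17\%$ for every scattered ray.

We can compare Eq.~(\ref{eq:main}) with the Schwarzschild result of Ref.~\cite{Pantig}, keeping in mind that the two expansions use different elementary functions.
The formula $\alpha_{N,N}$ has $N+1$ affine terms and $N+1$ polynomial terms, so our bound decreases by a factor of $1/2$ per term, compared with $2/3$ per moment.
An absolute error of $10^{-10}$ is guaranteed by $N=13$, that is, by $28$ terms, while the stopping order given in Ref.~\cite{Pantig} is $45$.
Equation~(\ref{eq:main}) also covers all black hole charges and controls the relative error.

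The same construction removes the divergence (\ref{eq:NS}).
For $Q>M$, we take $K=jN$ with an integer $j>1/(eR)$.
Since $\bp(1-\bp)^j\leq\bp e^{-j\bp}\leq1/(ej)$, Eqs.~(\ref{eq:sigmaNS}), (\ref{eq:NKbound}), and (\ref{eq:lower}) show that the absolute and relative errors of $\alpha_{N,jN}$ are both $O(N^{-2}(ejR)^{-N})$, uniformly on $b>\bc$.
This completes the proof of statement (iii).

\section{Conclusion}
In the Reissner-Nordstr\"{o}m spacetime, the deflection angle is the Stieltjes transform (\ref{eq:stieltjes}) of the function which multiplies the logarithm in its affine perturbation series, and this density is completely monotone.
As a consequence, every order of the series is a strict lower bound with the error estimate (\ref{eq:bound}).
The numerical comparison of $\alpha_0$ and $\alpha_\mathrm{SDL}$ in Ref.~\cite{Tsukamoto2022} follows from the case $N=0$.
The series converges for all $b>\bc$ exactly when $Q\leq M$.
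After matching to the weak deflection expansion, it converges geometrically and uniformly in $b$ for each $Q<3M/(2\sqrt{2})$, with the charge-independent bound (\ref{eq:main}) for black holes.

We have assumed that the source and the observer are at infinity.
Our proof of positivity uses the fact that $V$ is a cubic or quartic polynomial with real critical points, and we leave open which other spacetimes satisfy the inequality $\alpha_N<\alpha$.

\end{document}
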